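\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\def\la{\lambda}
\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\PP{\mathcal{P}}
\def\PIV{\hbox{\rm P$_{\rm IV}$}}
\def\dPI{\hbox{\rm dP$_{\rm I}$}}
\def\p{Painlev\'{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Extremal and Monotonicity Properties of\\ Generalized Freud Recurrence Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recurrence coefficients $\b_n(t;\la)$ associated with the generalized Freud weight
\[w(x;t)=|x|^{2\la+1}\exp\left(-x^4+tx^2\right),\qquad x\in\R,\]
where $\la>-1$ and $t\in\R$, are known to be Wronskian solutions of the fourth \p\ equation. We prove a converse: among the solutions of the corresponding equations that are positive on $\R$, $\b_{2n}$ is the smallest and $\b_{2n+1}$ is the largest, and each is determined by one inequality at $+\infty$. We also determine the shape of these solutions. For every $\la>-1$ the coefficient $\b_{2n}$ has exactly one critical point, which moves to the right as $n$ increases. The coefficients $\b_{2n+1}$ all increase with $t$ if and only if $\la\geq-\tfrac12$. The failure for $\la<-\tfrac12$ extends to higher-order Freud weights, and disproves two of the three parts of a conjecture of Clarkson and Jordaan on the sextic weight.
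\end{abstract}

\section{Introduction}
Let $w(x)$ be an even weight on the real line with finite moments. Its monic orthogonal polynomials $S_n(x)$ are generated by
\[xS_n(x)=S_{n+1}(x)+\b_nS_{n-1}(x),\qquad S_{-1}(x)=0,\quad S_0(x)=1,\]
where $\b_0=0$ and $\b_n>0$ for $n\geq1$. A basic problem is to describe the coefficients $\b_n$ when the weight is given.

For semi-classical weights the coefficients obey nonlinear difference equations, which go back to Shohat \cite{Shohat} and Freud \cite{Freud}. Fokas, Its and Kitaev \cite{FIK} recognized the equation for the quartic weight as a discrete \p\ equation, \dPI. The dependence on a parameter in the weight leads to the \p\ differential equations, see Magnus \cite{Magnus95} and the monograph \cite{VA}.

The subject of this paper is the generalized Freud weight
\begin{equation}\label{weight}
w(x;t)=|x|^{2\la+1}\exp\left(-x^4+tx^2\right),\qquad x\in\R,
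\end{equation}
where $\la>-1$ and $t\in\R$. Filipuk, Van Assche and Zhang \cite{FVZ} showed that its recurrence coefficients $\b_n(t;\la)$ satisfy the fourth \p\ equation (\PIV). Building on \cite{CJ14}, Clarkson, Jordaan and Kelil \cite{CJK} expressed them through Wronskians of parabolic cylinder functions and found their expansions as $t\to\infty$. The Wronskian formula has since been extended to the weights
\begin{equation}\label{weightm}
|x|^{2\la+1}\exp\left(-x^{2m}+tx^2\right),\qquad m=2,3,\dots,
\end{equation}
in \cite{CJ21,CJL}. For further asymptotic results see \cite{CFJ,CJ18,LTM}.

These results leave two questions. The first is what distinguishes $\b_n$ from the other solutions of its differential equation. For the difference equation the answer is positivity: \dPI\ has just one positive solution with $\b_0=0$, see Lew and Quarles \cite{LQ}, Nevai \cite{Nevai} and, for the weight \eqref{weight}, Clarkson and Jordaan \cite{CJ18}. For \PIV, Schiff and Twiton \cite{ST} obtained the existence of real pole-free solutions with prescribed behaviour at $\pm\infty$, under an assumption on the limit sets of an associated flow.

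The second question is how $\b_n$ behaves for finite $t$. For the sextic weight, that is \eqref{weightm} with $m=3$ and $\la>-1$, Clarkson and Jordaan \cite[Conjecture 4.5]{CJ21} conjectured from plots with $\la=-\tfrac12,\tfrac12,\tfrac32$ that
\begin{itemize}
\item[(a)] $\b_{2n+1}$ increases with $t$;
\item[(b)] $\b_{2n+2}>\b_{2n}$ for every $t$;
\item[(c)] $\b_{2n}$ has a single maximum, at a point $t^*_{2n}$, and $t^*_{2n+2}>t^*_{2n}$.
\end{itemize}
To our knowledge these properties have not been decided for either the quartic or the sextic weight.

We answer both questions for the weight \eqref{weight}. In \S\ref{sec:weight} we collect the equations satisfied by $\b_n$. In \S\ref{sec:pos} we strengthen the theorem of \cite{CJK} to a characterization: the Wronskian solutions are the extremal positive solutions of \PIV\ (Theorems \ref{thm:ext} and \ref{thm:uniq}). In \S\ref{sec:mono} we prove that (a) and (b) hold for all $n$ if and only if $\la\geq-\tfrac12$, whereas (c) holds for all $\la>-1$ (Theorems \ref{thm:odd} and \ref{thm:even}). In \S\ref{sec:higher} we show that (a) and (b) fail for every $m\geq2$ and every $\la\in(-1,-\tfrac12)$. In particular, the sextic conjecture is false as stated.

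\section{The generalized Freud weight}\label{sec:weight}
Throughout, a prime denotes $d/dt$, and we write
\[z=\tfrac12t,\qquad c_{2n}=\tfrac12n,\qquad c_{2n+1}=\tfrac12(n+\la+1),\qquad \ga_n=(-1)^n(\la+\tfrac12).\]
Thus $c_{n+1}-c_{n-1}=\tfrac12$ and $c_{n+1}+c_{n-1}-2c_n=\ga_n$. The first moment of \eqref{weight} is
\[\mu_0(t;\la)=2^{-(\la+1)/2}\,\Gamma(\la+1)\exp\left(\tfrac18t^2\right)D_{-\la-1}\big(-\tfrac12\sqrt2\,t\big),\]
where $D_\nu$ is the parabolic cylinder function. Let $\tau_n(t;\la)$ be the Wronskian of $\mu_0,\mu_0',\dots,\mu_0^{(n-1)}$, with $\tau_0=1$. We start from the following known result.

\begin{theorem}\label{thm:known}
For $n\geq1$ the recurrence coefficients of \eqref{weight} satisfy
\begin{gather}
\b_n(\b_{n-1}+\b_n+\b_{n+1}-z)=c_n,\label{dPI}\\
\b_n'=\b_n(\b_{n+1}-\b_{n-1}),\label{volt}
\end{gather}
and $y=\b_n$ satisfies the rescaled form of \PIV
\begin{equation}\label{PIV}
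y''=\frac{(y')^2}{2y}+\tfrac32y^3-ty^2+\left(\tfrac18t^2+c_n+\ga_n\right)y-\frac{c_n^2}{2y}.
\end{equation}
Moreover, for $n\geq0$,
\[\b_{2n}=\frac{d}{dt}\ln\frac{\tau_n(t;\la+1)}{\tau_n(t;\la)},\qquad
\b_{2n+1}=\frac{d}{dt}\ln\frac{\tau_{n+1}(t;\la)}{\tau_n(t;\la+1)},\]
and as $t\to+\infty$
\begin{equation}\label{asym}
\b_{2n}=\mathcal{O}(t^{-1}),\qquad \b_{2n+1}=\tfrac12t+\mathcal{O}(t^{-1}).
\end{equation}
\end{theorem}
\begin{proof}See \cite[\S4]{CJK}, and \cite[Theorem 2.4]{VA} for \eqref{volt}.\end{proof}

For a given index $n\geq1$ and $y>0$, put
\[G=y-\frac{c_n}{y},\qquad H=y+\frac{c_n}{y}-z.\]
Then \eqref{PIV} takes the form
\begin{equation}\label{PIVF}
y''=\frac{(y')^2}{2y}+yF,\qquad F=\ga_n+\tfrac12(2y-z)^2-\tfrac12G^2=\ga_n+\tfrac12H^2+GH.
\end{equation}
By \eqref{dPI} and \eqref{volt}, for each $j\geq0$ the pair $(\b_j,\b_{j+1})$ solves the system
\begin{subequations}\label{sys}
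\begin{align}
y_j'&=y_j(y_j+2y_{j+1}-z)-c_j,\label{sysa}\\
y_{j+1}'&=c_{j+1}-y_{j+1}(2y_j+y_{j+1}-z).\label{sysb}
\end{align}
\end{subequations}
The next lemma expresses the standard B\"acklund transformations of \PIV, cf.~\cite{CJK}, in terms of this system.

\begin{lemma}\label{lem:BT}
Let $n\geq1$, let $y$ be a smooth positive function, and set
\[y_n=y,\qquad y_{n\pm1}=\frac{c_n\pm y'}{2y}+\frac{z-y}{2}.\]
The following are equivalent: $y$ solves \eqref{PIV}; the pair $(y_{n-1},y_n)$ solves \eqref{sys} with $j=n-1$; the pair $(y_n,y_{n+1})$ solves \eqref{sys} with $j=n$.
\end{lemma}
\begin{proof}
The definitions of $y_{n+1}$ and $y_{n-1}$ are precisely \eqref{sysa} with $j=n$ and \eqref{sysb} with $j=n-1$. The remaining two equations are $E_+=0$ and $E_-=0$, where
\[E_\pm=y_{n\pm1}'\mp c_{n\pm1}\pm y_{n\pm1}(2y+y_{n\pm1}-z).\]
Since $y_{n+1}-y_{n-1}=y'/y$ and $y_{n+1}+y_{n-1}=z-G$, we find
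\[E_++E_-=0,\qquad E_+-E_-=\frac{y''}{y}-\frac{(y')^2}{2y^2}-F.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:r}
Let $r_n=\b_n+\b_{n+1}-z$. Then $r_n>0$ for every odd $n$, and
\begin{equation}\label{rrec}
\b_nr_n=\b_{n-1}r_{n-2}+\tfrac12(\la+1),\qquad n=3,5,\dots.
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{dPI} gives $\b_nr_n=c_n-\b_{n-1}\b_n$ and $\b_{n-1}r_{n-2}=c_{n-1}-\b_{n-1}\b_n$. Subtracting proves \eqref{rrec}. Positivity follows by induction from $\b_1r_1=c_1>0$.
\end{proof}

\section{Positive solutions of the fourth \p\ equation}\label{sec:pos}
For $n\geq1$, let $\PP_n$ be the set of solutions of \eqref{PIV} that are defined and positive on the whole real line. No growth condition is imposed.

\begin{lemma}\label{lem:chain}
For each $y\in\PP_n$ there are functions $y_0,y_1,\dots,y_n=y$ that satisfy \eqref{sys} on $\R$ for $0\leq j<n$, with $y_1,\dots,y_n$ positive. Further, either $y_0\equiv0$ or $y_0>0$ on $\R$.
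\end{lemma}
\begin{proof}
Suppose that $y_{j+1}\in\PP_{j+1}$, and define $y_j$ on $\R$ by Lemma \ref{lem:BT}. Put $p=-y_jy_{j+1}$. Wherever $p>0$, the system \eqref{sys} gives
\[p'=p\,(y_{j+1}+|y_j|)+c_jy_{j+1}+c_{j+1}|y_j|\geq2p^{3/2}.\]
If $p$ were positive at one point, it would therefore become infinite in finite time. Hence $y_j\geq0$ on $\R$.

If $j\geq1$, then at a zero of $y_j$ we would have $y_j'=-c_j<0$, which is impossible for a non-negative function. So $y_j>0$, Lemma \ref{lem:BT} gives $y_j\in\PP_j$, and the step can be repeated. If $j=0$, then $y_0'=y_0(y_0+2y_1-z)$, so $y_0$ vanishes either everywhere or nowhere.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $\la>-1$, $n\geq1$ and $y\in\PP_n$. Then either $y\equiv\b_n$, or
\[(-1)^n\big[y(t)-\b_n(t;\la)\big]>0\qquad\text{for all }t\in\R.\]
In particular, for every $t\in\R$,
\begin{align*}
\frac{d}{dt}\ln\frac{\tau_n(t;\la+1)}{\tau_n(t;\la)}&=\min_{y\in\PP_{2n}}y(t),\qquad n\geq1,\\
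\frac{d}{dt}\ln\frac{\tau_{n+1}(t;\la)}{\tau_n(t;\la+1)}&=\max_{y\in\PP_{2n+1}}y(t),\qquad n\geq0.
\end{align*}
\end{theorem}
\begin{proof}
Take $y_0,\dots,y_n$ from Lemma \ref{lem:chain} and put $\ep_j=(-1)^j(y_j-\b_j)$, so that $\ep_0=y_0$. From \eqref{sysb},
\[\ep_{j+1}'+K\ep_{j+1}=2y_{j+1}\ep_j,\qquad K=2\b_j+\b_{j+1}+y_{j+1}-z.\]
Note that $K\geq|\ep_{j+1}|$ for $t\leq0$.

Suppose that $\ep_j\geq0$ on $\R$. Then $\ep_{j+1}\exp\int_0^tK$ is non-decreasing. If $\ep_{j+1}(t_0)<0$, it follows that $\ep_{j+1}<0$ and $\ep_{j+1}'\geq\ep_{j+1}^2$ for all $t\leq\min(t_0,0)$. The function $-1/\ep_{j+1}$ would then be positive, with derivative at least $1$, on a left half-line. This is impossible, so $\ep_{j+1}\geq0$.

If $\ep_j>0$ on $\R$, then $\ep_{j+1}\exp\int_0^tK$ is non-negative and strictly increasing, so $\ep_{j+1}>0$. If $\ep_j\equiv0$, the preceding argument applies to $-\ep_{j+1}$ as well, so $\ep_{j+1}\equiv0$. By induction, $\ep_n\equiv0$ when $y_0\equiv0$, and $\ep_n>0$ when $y_0>0$.
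\end{proof}

For $y$ of order $t$, the leading terms on the right of \eqref{PIV} are $\tfrac32y(y-\tfrac16t)(y-\tfrac12t)$. By \eqref{asym}, the recurrence coefficients follow the two outer zeros of this cubic. They are already determined by the side of the middle zero on which they lie.

\begin{theorem}\label{thm:uniq}
Let $\la>-1$, $n\geq1$ and $y\in\PP_n$. Then $y\equiv\b_n$ if and only if
\begin{equation}\label{bc}
\limsup_{t\to+\infty}\frac{y(t)}{t}<\frac16\quad(n\text{ even}),\qquad
\liminf_{t\to+\infty}\frac{y(t)}{t}>\frac16\quad(n\text{ odd}).
\end{equation}
\end{theorem}
\begin{proof}
Necessity follows from \eqref{asym}. For sufficiency, take $y_0,\dots,y_n$ from Lemma \ref{lem:chain}. We first show that if $y_{j+1}$ satisfies the condition in \eqref{bc} for its parity, then so does $y_j$.

Let $j+1$ be even, so that $y_{j+1}\leq\kappa z$ for $t\geq T$, where $0<\kappa<\tfrac13$ and $T>0$. Suppose that $y_j<(1-2\kappa)z$ at some $t_0\geq T$. By \eqref{sysa}, $y_j$ decreases as long as this inequality holds. So the inequality persists and $y_j$ is bounded on $[t_0,\infty)$. Then \eqref{sysb} gives $y_{j+1}'/y_{j+1}\geq(1-\kappa)z-2y_j\to\infty$, contrary to $y_{j+1}\leq\kappa z$. Thus $y_j\geq(1-2\kappa)z$ for $t\geq T$, and $1-2\kappa>\tfrac13$.

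Let $j+1$ be odd, so that $y_{j+1}\geq\kappa z$ for large $t$, where $\tfrac13<\kappa<\tfrac12$. Choose $\kappa_1\in(1-2\kappa,\tfrac13)$ and put $\eta=1-(1-2\kappa)/\kappa_1>0$. At any sufficiently large $t$ at which $y_j\geq\kappa_1z$, equation \eqref{sysa} gives
\[y_j'\geq\eta y_j^2-c_j\geq\tfrac12\eta y_j^2>(\kappa_1z)'.\]
The inequality $y_j\geq\kappa_1z$ would then persist, and $y_j$ would become infinite in finite time. Thus $y_j<\kappa_1z$ for large $t$.

Descending to $j=0$, we obtain $y_0\leq\kappa z$ for large $t$, with some $\kappa<\tfrac13$. If $y_0>0$, then \eqref{sys} gives
\[\frac{d}{dt}\ln(y_0y_1^2)=z-3y_0+\frac{2c_1}{y_1}\geq(1-3\kappa)z\]
for large $t$. However $y_1\leq\b_1$ by Theorem \ref{thm:ext}, so $y_0y_1^2=\mathcal{O}(t^3)$, a contradiction. Hence $y_0\equiv0$, and $y\equiv\b_n$ by the proof of Theorem \ref{thm:ext}.
\end{proof}

\section{Monotonicity of the recurrence coefficients}\label{sec:mono}
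\subsection{Critical points of the recurrence coefficients}
In this subsection $n\geq1$ is fixed and $y=\b_n$. We use the classical device of reading off the sign of $y''$ at a critical point from the differential equation. It is effective here because Lemma \ref{lem:r} restricts where critical points can lie.

\begin{lemma}\label{lem:crit}
We have $y'>0$ for all sufficiently negative $t$. At a critical point of $y$ we have $H>0$ and $y''=yF$. If $y''=0$ there, then $y'''=\tfrac12y(z-2y)$. If this also vanishes, then $y''''=\tfrac14y$.
\end{lemma}
\begin{proof}
For $t<0$ and $j\geq1$, \eqref{dPI} gives $\b_j<c_j/|z|$, and hence $\b_j\sim c_j/|z|$ as $t\to-\infty$. Since $c_{n+1}>c_{n-1}$, the first claim follows from \eqref{volt}.

By \eqref{dPI}, $H=r_{n-1}+r_n$. At a critical point $\b_{n-1}=\b_{n+1}$, so $r_{n-1}=r_n$. One of these two indices is odd, so $H>0$ by Lemma \ref{lem:r}. The remaining claims follow by differentiating \eqref{PIVF}.
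\end{proof}

\begin{lemma}\label{lem:neg}
If $\ga_n\leq0$, then $y$ has at most one critical point, and such a point is a non-degenerate maximum.
\end{lemma}
\begin{proof}
Put $\rho(y)=\sqrt{G^2-2\ga_n}\geq|G|$ and $\zeta(y)=2y-\rho(y)$. The function $\rho$ decreases for $y<\sqrt{c_n}$, while $d\rho/dy\leq1+c_n/y^2<2$ for $y>\sqrt{c_n}$. So $\zeta$ is strictly increasing. Since $2y-z=H+G$, we have
\[2F=\big(\zeta(y)-z\big)(H+G+\rho).\]
At a critical point the second factor is positive, so $y''$ has the sign of $\zeta(y)-z$.

Let $t_1$ be the first critical point. Then $y'>0$ to its left, so $y''(t_1)\leq0$. Suppose that $y''(t_1)=0$. Then $2y-z=\rho$ at $t_1$, and $\rho>0$, since $\rho=0$ would force $G=H=0$. Thus $y'''(t_1)<0$, which makes $y'$ negative just to the left of $t_1$. This is a contradiction, so $y''(t_1)<0$.

If there were a next critical point $t_2$, then $y'<0$ on $(t_1,t_2)$ and so $y''(t_2)\geq0$. But $\zeta(y)-z$ is negative at $t_1$ and decreases on $[t_1,t_2]$, so $y''(t_2)<0$.
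\end{proof}

When $\ga_n\geq0$, let
\[Y_n=\tfrac12\left(\sqrt{4c_n+2\ga_n}-\sqrt{2\ga_n}\right)\]
be the value of $y$ at which $G=-\sqrt{2\ga_n}$. If $H>0$ and $F\leq0$, then $G\leq-\tfrac12H-\ga_n/H\leq-\sqrt{2\ga_n}$. Hence
\begin{equation}\label{Ybound}
y\leq Y_n\quad\text{at every critical point where }y''\leq0.
\end{equation}

\begin{lemma}\label{lem:pos}
If $\ga_n>0$, then one of the following holds:
\begin{itemize}
\item[\rm(i)] $y'>0$ except at no more than one point;
\item[\rm(ii)] $y$ has exactly one critical point, a non-degenerate maximum;
\item[\rm(iii)] $y$ has exactly two critical points, a non-degenerate maximum followed by a non-degenerate minimum.
\end{itemize}
In each case $y'>0$ wherever $y^2\geq c_n$.
\end{lemma}
\begin{proof}
Here $Y_n<\sqrt{c_n}$. For $0<y\leq Y_n$ put $\rho(y)=\sqrt{G^2-2\ga_n}$ and
\[I(y)=\big[2y-\rho(y),\,2y+\rho(y)\big].\]
Then $F<0$ when $z$ is interior to $I(y)$, $F=0$ at the endpoints, and $F>0$ outside. On $(0,Y_n)$ we have $d\rho/dy\leq-(1+c_n/y^2)<-2$. Consequently
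\begin{equation}\label{nest}
I(v)\subset\operatorname{int}I(u)\qquad\text{for }0<u<v\leq Y_n.
\end{equation}

Call a critical point $s$ \emph{terminal} if $y(s)\leq Y_n$, $z(s)\geq\max I(y(s))$, and $y'>0$ just to the right of $s$. No critical point follows a terminal one. Indeed, the next one, $\tilde s$, would have $y(\tilde s)>y(s)$ and $y''(\tilde s)\leq0$. Then \eqref{Ybound} and \eqref{nest} give $z(\tilde s)\in I(y(\tilde s))\subset I(y(s))$, contrary to $z(\tilde s)>z(s)$.

If $y$ has no critical point, (i) holds. Otherwise let $t_1$ be the first one. Then $y''(t_1)\leq0$, so $y(t_1)\leq Y_n$ and $z(t_1)\in I(y(t_1))$.

Suppose that $y''(t_1)=0$. Since $y'>0$ to the left of $t_1$, Lemma \ref{lem:crit} excludes both $y'''(t_1)<0$ and $y'''(t_1)=0$. So $y'''(t_1)>0$, and $z(t_1)>2y(t_1)$ is the right endpoint of $I(y(t_1))$. Thus $t_1$ is terminal and (i) holds.

Suppose that $y''(t_1)<0$. Either (ii) holds, or there is a next critical point $t_2$, with $y(t_2)<y(t_1)$ and $y''(t_2)\geq0$. In the latter case the interior of $I(y(t_2))$ contains $z(t_1)$, by \eqref{nest}, but not $z(t_2)$. Hence $z(t_2)\geq\max I(y(t_2))>2y(t_2)$. If $y''(t_2)=0$, then $y'''(t_2)>0$, which contradicts $y'<0$ on $(t_1,t_2)$. So $y''(t_2)>0$, the point $t_2$ is terminal, and (iii) holds.

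In all three cases, $y'(t)\leq0$ implies $y(t)\leq y(t_1)\leq Y_n<\sqrt{c_n}$.
\end{proof}

\subsection{Recurrence coefficients of odd index}
\begin{theorem}\label{thm:odd}
For the generalized Freud weight \eqref{weight}, the following hold.
\begin{itemize}
\item[\rm(i)] If $\la\geq-\tfrac12$, then $\b_{2n+1}'>0$ and $\b_{2n+2}>\b_{2n}$ for all $n\geq0$ and $t\in\R$.
\item[\rm(ii)] If $-1<\la<-\tfrac12$, then $\b_{2n+1}$ either is strictly increasing or has exactly two critical points, a local maximum followed by a local minimum. The second alternative holds for all sufficiently large $n$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{asym}, $\b_{2n+1}\to\infty$ as $t\to+\infty$. Part (i) therefore follows from Lemma \ref{lem:neg} and \eqref{volt}, and the first statement of (ii) follows from Lemma \ref{lem:pos}.

For the last statement, fix $\la\in(-1,-\tfrac12)$ and write $y=\b_{2n+1}$, $c=c_{2n+1}$ and $\ga=-\la-\tfrac12\in(0,\tfrac12)$. Assume that $y'\geq0$ on $\R$, so that $G$ is non-decreasing in $t$. We derive a contradiction when $c$ is large. With $\sigma=2\sqrt c-z$ we have
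\begin{equation}\label{Hest}
H=\sigma+\frac{(y-\sqrt c)^2}{y},\qquad \frac{(y-\sqrt c)^2}{y}\leq\min\left\{|G|,\frac{G^2}{4\sqrt c}\right\}.
\end{equation}

First we show that $G>-6$ at $\sigma=1$, and hence whenever $\sigma\leq1$. Otherwise $G\leq-6$ for $1\leq\sigma\leq2$, which is a $t$-interval of length $2$. On this interval $1\leq H\leq2+|G|$, so
\[F=\ga+H(\tfrac12H+G)\leq\tfrac12-2H\leq-\tfrac32.\]
By \eqref{PIVF}, the non-negative function $h=y'/(2y)$ satisfies $h'=\tfrac12F-h^2\leq-\tfrac34-h^2$. So $\arctan(2h/\sqrt3)$ decreases by at least $\sqrt3$ over the interval. This is impossible because $\sqrt3>\tfrac12\pi$.

Next let $\delta=\ga/24$, assume that $\sqrt c\geq9/\delta$, and consider the $t$-interval $J=[4\sqrt c-2\delta,4\sqrt c\,]$. On $J$ we have $0\leq\sigma\leq\delta$, $H\geq0$ and $G>-6$. The last inequality implies $y>\sqrt c-3$. Where $G<0$, \eqref{Hest} gives $H\leq2\delta$. Thus $GH\geq-\tfrac12\ga$ throughout $J$, and
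\[y''\geq yF\geq\tfrac12y(\ga+H^2)\qquad\text{on }J.\]
As $y'\geq0$, it follows that $y\geq(\sqrt c-3)(1+\tfrac14\ga\delta^2)$ on the right half of $J$. For large $c$ this is at least $(1+\eta)\sqrt c$, where $\eta=\tfrac18\ga\delta^2$. Then $H\geq\eta^2y/(1+\eta)^2$ by \eqref{Hest}, so $y''\geq Cy^3$ on the right half of $J$, with $C>0$ depending only on $\la$.

Let $v\geq\sqrt c$ be the value of $y$ at the midpoint of $J$. Multiplying by $y'$ and integrating gives $(y')^2\geq\tfrac12C(y^4-v^4)$ on the right half of $J$. Hence
\[\delta\leq\sqrt{\frac2C}\int_v^\infty\frac{dy}{\sqrt{y^4-v^4}}=\frac1v\sqrt{\frac2C}\int_1^\infty\frac{ds}{\sqrt{s^4-1}},\]
which fails when $c$ is large.
\end{proof}

\subsection{Recurrence coefficients of even index}
To compare the maxima of different coefficients we linearize \eqref{dPI}. Dividing it by $\b_n$ and differentiating gives
\begin{equation}\label{lin}
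\b_{j-1}'+d_j\b_j'+\b_{j+1}'=\tfrac12,\qquad d_j=1+\frac{c_j}{\b_j^2},\qquad j\geq1.
\end{equation}
The use of positive definiteness for linearized Freud equations is due to Magnus \cite{Magnus85}. In the present case it holds for all real $t$, by Lemma \ref{lem:r}.

\begin{lemma}\label{lem:matrix}
Let $N$ be odd, and let $T$ be the $N\times N$ tridiagonal matrix with diagonal entries $d_1,\dots,d_N$ and off-diagonal entries $-1$. Then $T$ is positive definite and every entry of $T^{-1}$ is positive.
\end{lemma}
\begin{proof}
By \eqref{dPI} and Lemma \ref{lem:r},
\begin{align*}
d_j&=1+(\b_{j-1}+r_j)/\b_j>1+\b_{j-1}/\b_j&&\text{for odd }j,\\
d_j&=1+(\b_{j+1}+r_{j-1})/\b_j>1+\b_{j+1}/\b_j&&\text{for even }j.
\end{align*}
So for non-zero $\xi\in\R^N$, with $\xi_{N+1}=0$ and sums over $1\leq j\leq N$,
\[\langle T\xi,\xi\rangle>\sum_{j\ \rm odd}(\xi_j-\xi_{j+1})^2+\sum_{j\ \rm even}\frac{(\b_{j+1}\xi_j-\b_j\xi_{j+1})^2}{\b_j\b_{j+1}}\geq0.\]
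Take $s$ larger than every eigenvalue of $T$. The matrix $sI-T$ is non-negative and irreducible, with spectral radius less than $s$. Hence $T^{-1}=\sum_{k\geq0}s^{-k-1}(sI-T)^k$ has positive entries.
\end{proof}

\begin{lemma}\label{lem:desc}
Let $\la>-1$, $t\in\R$, and let $j\geq3$ be odd. If $\b_j^2\geq c_j$, then $\b_{j-2}^2>c_{j-2}$.
\end{lemma}
\begin{proof}
If $\la\geq-\tfrac12$, then \eqref{dPI} and Theorem \ref{thm:odd}(i) give
\[\left(\b_{j-2}-\frac{c_{j-2}}{\b_{j-2}}\right)-\left(\b_j-\frac{c_j}{\b_j}\right)=\b_{j+1}-\b_{j-3}>0,\]
and the claim follows.

Let $\la<-\tfrac12$. Lemma \ref{lem:pos} gives $\b_j'>0$, that is $r_j>r_{j-1}$. Also $\b_j\geq c_j/\b_j=\b_{j-1}+r_j>\b_{j-1}$. Using $r_{j-2}>0$ and \eqref{rrec}, we obtain
\[\b_j(\b_{j-2}-\b_j)=\b_j(r_{j-2}-r_{j-1})>\b_{j-1}r_{j-2}-\b_jr_j=-\tfrac12(\la+1)>-\tfrac14.\]
Therefore $\b_{j-2}^2\geq\b_j^2+2\b_j(\b_{j-2}-\b_j)>c_j-\tfrac12=c_{j-2}$.
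\end{proof}

\begin{theorem}\label{thm:even}
For the generalized Freud weight \eqref{weight}, with any $\la>-1$ and $n\geq1$, the coefficient $\b_{2n}(t;\la)$ has exactly one critical point $t_{2n}^*$. It is a non-degenerate maximum, and
\[t_2^*<t_4^*<t_6^*<\cdots.\]
If $\la\geq-\tfrac12$, then also
\begin{equation}\label{bound}
\b_{2n}(t;\la)\leq\tfrac12\left(\sqrt{2n+2\la+1}-\sqrt{2\la+1}\right),\qquad t\in\R.
\end{equation}
\end{theorem}
\begin{proof}
The function $\b_{2n}$ is positive and tends to $0$ as $t\to+\infty$, so it cannot increase on a right half-line. Lemmas \ref{lem:neg} and \ref{lem:pos} then show that it has exactly one critical point, a non-degenerate maximum. Applying \eqref{Ybound} at this point gives \eqref{bound}.

It remains to prove that $\b_{2n-2}'<0$ at $t=t_{2n}^*$ when $n\geq2$. Suppose instead that $\b_{2n-2}'\geq0$ there. At this point \eqref{lin} and \eqref{volt} give
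\[\b_{2n-1}'+\b_{2n+1}'=\tfrac12,\qquad \b_{2n+1}'-\b_{2n-1}'=\b_{2n}''/\b_{2n}<0,\]
so $\b_{2n-1}'>\tfrac14$. Equation \eqref{lin} with $j=2n-1$ gives $d_{2n-1}\b_{2n-1}'\leq\tfrac12$, and hence $d_{2n-1}<2$. By Lemma \ref{lem:desc}, $d_j<2$ for every odd $j\leq2n-1$.

Put $\xi_j=\b_j'-\tfrac14$ for odd $j$ and $\xi_j=-\b_j'$ for even $j$. Then $\xi_0=\xi_{2n}=0$, and for $1\leq j\leq2n-1$ equation \eqref{lin} becomes
\[-\xi_{j-1}+d_j\xi_j-\xi_{j+1}=\begin{cases}\tfrac14(2-d_j)>0,&j\text{ odd},\\ 0,&j\text{ even}.\end{cases}\]
Lemma \ref{lem:matrix} with $N=2n-1$ shows that $\xi_{2n-2}>0$. This means $\b_{2n-2}'<0$, a contradiction.
\end{proof}

\begin{remark}
By \eqref{volt}, the difference $\b_{2n+1}-\b_{2n-1}$ has the sign of $t^*_{2n}-t$. So for each fixed $t$, once the sequence $\b_1,\b_3,\b_5,\dots$ fails to decrease at some step, it increases strictly at every later step.
\end{remark}

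\section{Generalized higher-order Freud weights}\label{sec:higher}
In this section $\b_n(t;\la)$ and $\mu_0(t;\la)$ denote the recurrence coefficients and the first moment of the weight \eqref{weightm}. Equation \eqref{volt} remains valid \cite{CJL}. We use the following special case, for even potentials, of a theorem of Claeys, Kuijlaars and Vanlessen.

\begin{theorem}\label{thm:CKV}
Let $\a>-\tfrac12$, and let $V$ be an even polynomial with positive leading coefficient. Suppose that the probability measure minimizing
\[\iint\ln\frac{1}{|x-s|}\,d\nu(x)\,d\nu(s)+\int V\,d\nu\]
has density $x^2h(x)\sqrt{b^2-x^2}$ on $[-b,b]$, where $h$ is a polynomial that is positive on $\R$. Let $a_{n,N}$ be the recurrence coefficients of the orthonormal polynomials for $|x|^{2\a}\exp\{-NV(x)\}$. There are constants $C_1,C_2>0$, depending only on $V$, such that if $n,N\to\infty$ with $n^{2/3}(n/N-1)\to L\in\R$, then
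\[a_{n,N}=\tfrac12b-(-1)^nC_1\,q_\a(C_2L)\,n^{-1/3}+o(n^{-1/3}).\]
Here $q_\a$ is the Hastings--McLeod solution of $d^2q/ds^2=sq+2q^3-\a$. It has no real poles, $q_\a(s)\sim\sqrt{-s/2}$ as $s\to-\infty$, and $sq_\a(s)\to\a$ as $s\to+\infty$.
\end{theorem}
\begin{proof}See \cite[\S1]{CKV}.\end{proof}

\begin{theorem}\label{thm:higher}
Let $m\geq2$ and $-1<\la<-\tfrac12$. For every sufficiently large $n$ there is an interval of values of $t$ on which the recurrence coefficients of \eqref{weightm} satisfy
\[\b_{2n+1}'<0,\qquad \b_{2n+2}<\b_{2n}.\]
\end{theorem}
\begin{proof}
For $b>0$ put $\theta=m\binom{2m-2}{m-1}(b/2)^{2m-2}$ and $V(x)=x^{2m}-\theta x^2$. The polynomial part of $(x^2-b^2)^{-1/2}\,dV/dx$ at infinity is
\[M(x)=2m\sum_{j=0}^{m-2}\binom{2j}{j}\left(\frac b2\right)^{2j}x^{2m-2-2j}.\]
The mass of $(2\pi)^{-1}M(x)\sqrt{b^2-x^2}$ on $[-b,b]$ is a positive constant times $b^{2m}$, and we choose $b$ to make it $1$. Since $M\geq0$ on $\R$, this density satisfies the Euler--Lagrange conditions for the minimization problem. Moreover $M(x)/x^2>0$ on $\R$. So Theorem \ref{thm:CKV} applies, with $\a=\la+\tfrac12\in(-\tfrac12,0)$.

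Rescaling $x$ by $N^{1/(2m)}$ gives $\b_k(\theta N^{1-1/m};\la)=N^{1/m}a_{k,N}^2$. For $L\in\R$ take $N=\lfloor k-Lk^{1/3}\rfloor$ and $t_k(L)=\theta N^{1-1/m}$. Then $N/k=1+\mathcal{O}(k^{-2/3})$, and as $k\to\infty$ through odd values
\[k^{-1/m}\b_k(t_k(L);\la)=\tfrac14b^2+bC_1\,q_\a(C_2L)\,k^{-1/3}+o(k^{-1/3}).\]
Because $\a<0$, the function $q_\a(s)$ tends to $0$ from below as $s\to+\infty$. So there are $L_1<L_2$ with $q_\a(C_2L_1)<q_\a(C_2L_2)$. For large odd $k$ we then have
\[t_k(L_2)<t_k(L_1),\qquad \b_k(t_k(L_2);\la)>\b_k(t_k(L_1);\la).\]
Hence $\b_k'<0$ on some interval, and $\b_{k+1}<\b_{k-1}$ there by \eqref{volt}.
\end{proof}

Counterexamples of small index can be obtained without Theorem \ref{thm:CKV}.

\begin{lemma}\label{lem:limit}
For $m\geq2$, $n\geq1$ and $t\in\R$, we have $\lim_{\la\downarrow-1}\b_{2n}(t;\la)=\b_{2n-1}(t;0)$.
\end{lemma}
\begin{proof}
With $\tau_n(\la)=\det[\mu_0(t;\la+j+k)]_{j,k=0}^{n-1}$, the Hankel determinant formulae \cite[\S4]{CJL} read
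\[\b_{2n}=\frac{\tau_{n+1}(\la)\,\tau_{n-1}(\la+1)}{\tau_n(\la)\,\tau_n(\la+1)},\qquad
\b_{2n-1}=\frac{\tau_{n-1}(\la)\,\tau_n(\la+1)}{\tau_n(\la)\,\tau_{n-1}(\la+1)}.\]
As $\la\downarrow-1$, the entry $\mu_0(t;\la)$ tends to infinity and all other entries have finite limits. Thus $\tau_n(\la)\sim\mu_0(t;\la)\,\tau_{n-1}(1)$, and substitution gives the result.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item For the sextic weight, $\mu_0(0;\la)=\tfrac13\Gamma(\tfrac13\la+\tfrac13)$. So as $\la\downarrow-1$,
\begin{align*}
\b_2(0;\la)&\to\frac{\Gamma(\frac23)}{\Gamma(\frac13)}=0.5054\ldots,\\
\b_4(0;\la)&\to\frac{\Gamma(\frac13)\big[\Gamma(\frac23)\Gamma(\frac43)-1\big]}{\Gamma(\frac23)\big[\Gamma(\frac13)-\Gamma(\frac23)^2\big]}=0.4896\ldots.
\end{align*}
Hence $\b_3$ is already decreasing at $t=0$ when $\la$ is close to $-1$.
\item For the quartic weight, Theorem \ref{thm:even} gives $\b_{2n+1}(t;0)<\b_{2n-1}(t;0)$ for large $t$. By Lemma \ref{lem:limit}, each $\b_{2n+1}$ with $n\geq1$ therefore fails to be monotonic when $\la$ is close enough to $-1$.
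\item The condition $\la\geq-\tfrac12$ is not sufficient for every $m$. If $\la=-\tfrac12$, $t=0$ and $m\to\infty$, the moments tend to those of the Legendre weight. Hence $\b_2\to\tfrac4{15}$ and $\b_4\to\tfrac{16}{63}<\tfrac4{15}$.
\end{enumerate}
\end{remarks}

\section{Conclusion}
For the generalized Freud weight \eqref{weight}, the Wronskian solutions found in \cite{CJK} are the extremal positive solutions of their \p\ equations. The coefficients of even index are unimodal with ordered maxima for all $\la>-1$, and $\la=-\tfrac12$ is the exact threshold for all the coefficients of odd index to be increasing. For the sextic weight, parts (a) and (b) of the conjecture in \cite{CJ21} are false throughout $-1<\la<-\tfrac12$. We have not proved (a) and (b) for that weight when $\la\geq-\tfrac12$, nor have we decided (c) for it. The arguments of \S\ref{sec:mono} rely on a differential equation of second order, whereas the sextic coefficients satisfy a system of fourth order.

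\end{document}
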